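\documentclass[11pt]{article}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newtheorem{dfn}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}

\begin{document}

\title{Repeated Averages on Graphs: A Counting Proof of the Universal Lower Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ramis Movassagh, Mario Szegedy and Guanyang Wang proved that on any connected graph with $n$ nodes, the averaging process needs at least $\frac{1-\epsilon}{2\log 2}n\log n-O(n)$ steps to come $\epsilon$-close to uniform in the $L^1$ norm. Their proof corrects the entropy by a linear term, found by solving an equation in the graph Laplacian. We prove the theorem by double counting. The process is realized by $n$ tokens that are swapped according to coin tosses. Each token must see about $\log_2 n$ tosses before its position can be nearly uniform, and each toss is seen by exactly two tokens. The argument uses neither entropy nor any property of the graph, and it improves the factor $1-\epsilon$ to $1-\epsilon/2$.
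\end{abstract}

\section{Introduction}\label{sec:intro}

\subsection{The Averaging Process}

Let $G$ be a connected graph on the nodes $1,\dots,n$, where $n\ge2$, and let $v(0)\in\mathbb R^n$. In step $s=1,2,\dots$ an edge $\omega_s=\{i,j\}$ is drawn uniformly, independently of the past. The vector $v(s)$ is obtained from $v(s-1)$ by setting
\[
v_i(s)=v_j(s)=\frac{v_i(s-1)+v_j(s-1)}{2}
\]
and keeping the other coordinates. We write $\bar v$ for the constant vector with the same coordinate sum as $v(0)$.

\begin{dfn}[$L^1$ mixing time]
\[
t_{\epsilon,1}(G)=\min\bigl\{t\ge0 \;\big|\; \bE\lVert v(t)-\bar v\rVert_1\le\epsilon \text{ for all } v(0) \text{ with } \lVert v(0)\rVert_1=1\bigr\}.
\]
\end{dfn}

Let $v^k(s)$ denote the process started from the standard basis vector $e_k$. It is a probability vector at all times, and its limit is $u=(1/n,\dots,1/n)$. Logarithms without a subscript are natural.

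\subsection{Main results}

\begin{thm}\label{thm:main}
For every connected graph $G$ with $n$ nodes and every $0<\epsilon\le2$,
\[
t_{\epsilon,1}(G)\;\ge\;\frac{1-\epsilon/2}{2\log2}\,n\log n-n .
\]
\end{thm}

This contains the main theorem of Movassagh, Szegedy and Wang \cite[Theorem 1]{MSW}, which has $1-\epsilon$ in place of $1-\epsilon/2$ and an error term $O(n)$. (For $\epsilon>2$ their bound is trivial.) Our proof is self-contained. It applies to any rule for choosing the edges, and in that generality the factor $1-\epsilon/2$ cannot be improved.

\subsection{Open problems}

For regular graphs, Yao and Zhang \cite[Theorem 1.3]{YZ} show that the leading term needs no $\epsilon$-dependent factor at all. Is the same true for all connected graphs, at least when $\epsilon$ is a small constant? By Section~\ref{sec:sharp}, a proof would have to use something about the way the edges are drawn.

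\subsection{Organization}

Section~\ref{sec:previous} discusses earlier work. Section~\ref{sec:proof} is the entire proof of Theorem~\ref{thm:main}. Section~\ref{sec:related} contains two complements, which that proof does not use.

\section{Motivation and previous work}\label{sec:previous}

Chatterjee, Diaconis, Sly and Zhang \cite{CDSZ} showed that the process on the complete graph has a cutoff at time $\frac12n\log_2n$. The theorem of \cite{MSW} says that, as $\epsilon\to0$, no graph is faster to leading order.

The proof in \cite{MSW} follows the entropy of $v(t)$ from a single starting node. The entropy can grow too quickly when mass sits on nodes of high degree, so it is augmented by a term $\sum_i\beta_iv_i$. The coefficients solve a Laplacian equation involving the degree sequence, and the starting node is one that minimizes $\beta$. Fannes' inequality then converts entropy to $L^1$ distance. Caputo, Quattropani and Sau \cite[Section 2.5]{CQS23} give a condensed continuous-time version with the same ingredients. We know of no other proof that covers all connected graphs.

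Several ideas that we use are not new. Aldous and Lanoue \cite{AL} relate the process to a random walk by following a small piece of the mass. The random swaps below are the circuit that serves as motivation in \cite[Section 2]{MSW}. Counting the averagings that one piece of mass takes part in gives the lower bounds of \cite{CDSZ} and \cite{YZ}. There the graph is regular, so the count has an explicit distribution. Lemma~\ref{lem:reach} is the familiar limit on sampling with few fair coins, as in Knuth and Yao \cite{KY}.

Our contribution is to notice that the distribution of the count is not needed. Its \emph{sum over all starting nodes} is the same on every graph, and this is enough. Similar accounting appears in two deterministic problems. Shi, Li, Johansson and Johansson \cite{SLJJ} show that, for $n$ a power of two, exact consensus by pairwise averaging takes $n\log_2n$ node updates. Ailon \cite{Ailon} shows that the Fourier transform takes $\frac12n\log_2n$ unitary $2\times2$ gates, by summing the entropies of all rows of a matrix.

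\section{A universal $\Omega(n\log n)$ lower bound via counting}\label{sec:proof}

The star graph shows what has to be overcome. Mass at the center is halved in the very next step, while mass at a leaf waits about $n$ steps. We let such differences cancel by following all $n$ starting nodes at once.

\begin{dfn}[Token process]
Fix $t$, and let $\omega=(\omega_1,\dots,\omega_t)$ be the edge sequence. Place token $k$ on node $k$, for $k=1,\dots,n$. In step $s$ toss a fair coin, independent of $\omega$ and of the other coins. On Heads, swap the two tokens at the ends of $\omega_s$; on Tails, leave them. In either case these two tokens \emph{see} the toss. Let $X_k(s)$ be the position of token $k$ after step $s$, and let $N_k$ be the number of tosses it sees in the $t$ steps.
\end{dfn}

Every node always holds one token, so every toss is seen by exactly two tokens:
\begin{equation}\label{eq:count}
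N_1+\dots+N_n=2t .
\end{equation}

\begin{lem}\label{lem:law}
For all $i,k$ and $s\le t$ we have $\bP[X_k(s)=i\mid\omega]=v^k_i(s)$.
\end{lem}

\begin{proof}
The two sides agree at $s=0$. In step $s$, a token at either end of $\omega_s$ goes to each end with probability $1/2$, and a token elsewhere stays. So the probabilities of the two ends are replaced by their average, and the others are unchanged. This is the recursion that defines $v^k$.
\end{proof}

\begin{lem}\label{lem:reach}
For every $\omega$, $k$ and integer $m\ge0$ there is a set $R$ of at most $2^m$ nodes, not depending on the coins, such that $N_k\le m$ implies $X_k(t)\in R$.
\end{lem}

\begin{proof}
The path of token $k$ can be recovered from $\omega$ and the list of outcomes that it sees. Start at $k$ and go through $\omega$ in order. Whenever the current edge contains the current position, read the next outcome, and cross the edge if it is Heads. Run this procedure on each of the $2^m$ lists of length $m$, stopping if the list runs out, and let $R$ be the set of final positions. If $N_k\le m$, then the true list, padded to length $m$, leads to $X_k(t)$.
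\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $t=t_{\epsilon,1}(G)$, so that $\bE\lVert v^k(t)-u\rVert_1\le\epsilon$ for every $k$. Two probability vectors differ on any set by at most half their $L^1$ distance. Hence the two lemmas give
\[
\bP[N_k\le m\mid\omega]\;\le\;\sum_{i\in R}v^k_i(t)\;\le\;\frac{2^m}{n}+\frac12\lVert v^k(t)-u\rVert_1 .
\]
Averaging over $\omega$ yields $\bP[N_k>m]\ge1-\epsilon/2-2^m/n$. Put $M=\lceil\log_2n\rceil$, so that $2^M<2n$. Then
\[
\bE[N_k]\;\ge\;\sum_{m=0}^{M-1}\bP[N_k>m]\;\ge\;\Bigl(1-\frac\epsilon2\Bigr)M-\frac{2^M-1}{n}\;\ge\;\Bigl(1-\frac\epsilon2\Bigr)\log_2n-2 .
\]
Summing over $k$ and using \eqref{eq:count}, we get $2t\ge(1-\epsilon/2)\,n\log_2n-2n$.
\end{proof}

\section{A related process and a related proof}\label{sec:related}

\subsection{Arbitrary edge sequences}\label{sec:sharp}

The distribution of $\omega$ played no role above. Thus \emph{any} random sequence of $t$ pairs with $\bE\lVert v^k(t)-u\rVert_1\le\epsilon$ for all $k$ has $t\ge(1-\epsilon/2)\frac n2\log_2n-n$. For such sequences the leading term is sharp.

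\begin{prop}
Let $a=1-\epsilon/2\in(0,1)$ be a multiple of $2^{-r}$, and let $n=2^d$ with $d\ge r$. There is a random sequence of $t\le a\frac n2\log_2n+\frac{rn}2$ pairs such that $\bE\lVert v^k(t)-u\rVert_1\le\epsilon$ for all $k$.
\end{prop}

\begin{proof}
Identify the nodes with the hypercube $\{0,1\}^d$, and split it into $2^r$ subcubes according to the first $r$ coordinates. Choose $a2^r$ of the subcubes uniformly at random. In each of them average along all edges, one direction after another. This takes $a(d-r)n/2$ steps in total. Then average along all edges in each of the first $r$ directions in turn, which takes $rn/2$ steps. With probability $a$ the node $k$ lies in a chosen subcube, and then $v^k(t)=u$. Otherwise the distance is at most $2$. The expected distance is therefore at most $2(1-a)=\epsilon$.
\end{proof}

\subsection{Entropy without augmentation}

Summing over the starting nodes also removes the need for the linear term in the entropy proof of \cite{MSW}. The result is an analogue of Ailon's argument \cite{Ailon}. It has a smaller error term than Theorem~\ref{thm:main}, and it extends to all graphs a bound that \cite[Section 2.2]{CQS24} gives for the complete graph.

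\begin{prop}
For every connected graph $G$ with $n\ge2$ nodes and every $\epsilon>0$,
\[
t_{\epsilon,1}(G)\;\ge\;\Bigl(1-\frac{\epsilon n}{2(n-1)}\Bigr)\frac{n\log n}{2\log2}\;\ge\;\frac{1-\epsilon}{2\log2}\,n\log n .
\]
\end{prop}

\begin{proof}
Let $f(x)=x\log_2(nx)$ with $f(0)=0$, and let $\Phi(s)=\sum_{i,k}f(v^k_i(s))$, where all the $v^k$ use the same edges. Then $\Phi(0)=n\log_2n$. For $x,y\ge0$ we have
\[
f(x)+f(y)\le f(x+y)=2f\Bigl(\frac{x+y}2\Bigr)+x+y .
\]
Also $\sum_kv^k_i(s)=1$ for each $i$, because averaging fixes the all-ones vector. So each step lowers $\Phi$ by at most $2$. Next, $f\le0$ on $[0,1/n]$, and by convexity $f$ lies below its chord on $[1/n,1]$. Hence $f(x)\le\frac{n\log_2n}{n-1}\max\{x-\frac1n,0\}$ on $[0,1]$, and
\[
n\log_2n-2t\;\le\;\Phi(t)\;\le\;\frac{n\log_2n}{2(n-1)}\sum_{k=1}^n\lVert v^k(t)-u\rVert_1 .
\]
At $t=t_{\epsilon,1}(G)$ the last sum has expectation at most $\epsilon n$. This gives the first inequality, and the second follows from $n\le2(n-1)$.
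\end{proof}

\end{document}
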